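# Sublinear Time Solution of Toeplitz Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a classical randomized algorithm that approximates any column of the inverse of a well-conditioned Toeplitz matrix $T\in\mathbb C^{n\times n}$ in time far below $n$. Suppose that $\|T^{-1}\|\le\kappa$ and that we can query a symbol of $T$ bounded by $1$. Given a standard basis vector $e$, the algorithm outputs a sparse vector $\tilde v$ with
$$\|\tilde v-T^{-1}e\|_\infty\le\epsilon\quad\text{in time}\quad \mathrm{poly}(1/\epsilon)\cdot(\kappa\log(n/\epsilon))^{O(\log\kappa+\log\log(1/\epsilon))}.$$
No assumption is made on bandwidth, smoothness or definiteness. The algorithm extends to block Toeplitz matrices and to bounded polynomials of Hermitian ones.

When $\kappa$ and $1/\epsilon$ are polylogarithmic in $n$, the runtime is $\exp(O((\log\log n)^2))$. This is the regime in which quantum Toeplitz solvers have been proposed as a source of exponential speedup. Our result rules out such a speedup for estimating entries of the solution with a sparse right-hand side. We also prove a matching query lower bound of $(\log n)^{\Omega(\log\kappa)}$ for block Toeplitz matrices. For that class, the quantum speedup is superpolynomial but only quasi-polynomial.

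The main technical contribution is an unbiased simulation of long products of Fourier multipliers and interval projections. It combines the hierarchical structure of these products with an importance sampling scheme whose variance can be reset to a constant at each level of a recursion.

## 1 Introduction

A matrix $T\in\mathbb C^{n\times n}$ is Toeplitz if $T_{i,j}=t_{i-j}$ for some sequence $(t_j)$. It is block Toeplitz if each $t_j$ is instead a $p\times p$ matrix. Such matrices appear whenever a translation invariant operator is restricted to an interval. A basic example is the covariance matrix of a stationary time series, where the first column of $T^{-1}$ determines the optimal linear predictor.

Toeplitz systems can be solved in nearly linear time [MRT05, XXG12]. This is essentially the cost of writing down the solution. If only its large entries are needed, however, one can hope to be much faster.

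### 1.1 Sublinear time solvers for Toeplitz systems.

Following Harrow, Hassidim and Lloyd [HHL09], several quantum algorithms have been designed for Toeplitz systems. Wan et al. [WYP+18] assume query access to the generating function of $T$, and replace $T$ with an asymptotically equivalent circulant. A later algorithm [WYP+21] avoids this replacement when $\sum_j|t_j|$ is small and the coefficients are held in a sampling data structure. Both prepare a solution state in $\mathrm{polylog}(n)$ time when the condition number is $\mathrm{polylog}(n)$. Both report an exponential speedup over classical solvers, which take $\Omega(n)$ time.

For general sparse matrices, an exponential speedup is provable even if the task is to estimate a single entry. Montanaro and Shao [MS24] show that the classical query complexity of an entry of $f(A)$ is exponential in the approximate degree of $f$. Circulants lie at the other extreme. An entry of the inverse of a circulant is an average over its eigenvalues, and can be estimated by uniform sampling.

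It has been open where Toeplitz matrices lie between these cases. They cannot in general be treated as circulants. If $t_{\pm n/2}$ is large, then every index is within one step of a boundary. To our knowledge, all previous classical algorithms for the general problem take time either $\Omega(n)$ or exponential in a power of the condition number.

### 1.2 Our contributions.

We consider a block Toeplitz matrix $T$ with $n\times n$ blocks of size $p$, given in any one of three ways.

* **(I) Symbol.** For a power of two $N$ with $n\le N\le\mathrm{poly}(n)$, we can query $W:\mathbb Z_N\to\mathbb C^{p\times p}$. Here $\|W(x)\|\le1$ and $t_j=\frac1N\sum_xW(x)e^{-2\pi \mathrm ijx/N}$. We write $T=T_n(W)$.
* **(II) Generating function.** We can query a measurable $f:\mathbb R/\mathbb Z\to\mathbb C^{p\times p}$. Here $\|f(\theta)\|\le1$ and $t_j=\int f(\theta)e^{-2\pi \mathrm ij\theta}d\theta$.
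* **(III) Sampled diagonals.** We have $\sum_{|j|<n}\|t_j\|\le1$. An oracle returns $(j,t_j/\|t_j\|)$ with probability $\|t_j\|$, and $(0,0)$ otherwise.

Models (II) and (III) are classical counterparts of the access used in [WYP+18] and [WYP+21]. In all three models $\|T\|\le1$. Throughout, $n,\kappa,d\ge2$ and $0<\epsilon\le1/4$.

**Theorem 1 (Sublinear Time Toeplitz Solver).** *Let $T$ be given in one of the models (I)–(III), with $\|T^{-1}\|\le\kappa$, and let $e$ be a standard basis vector. There is an algorithm with runtime*
$$\mathrm{poly}(1/\epsilon)\cdot(\kappa p\log(n/\epsilon))^{O(\log\kappa+\log\log(1/\epsilon))}$$
*that outputs a vector $\tilde v$ with $\mathrm{poly}(\kappa/\epsilon)$ nonzero blocks. With probability at least $0.9$, $\|\tilde v-T^{-1}e\|_\infty\le\epsilon$.*

The runtime is $n^{o(1)}$ as long as $\kappa,p\le2^{o(\sqrt{\log n})}$ and $1/\epsilon\le n^{o(1)}$. Sparse right-hand sides are handled by linearity, and Hankel systems by reversing the columns. Theorem 1 follows from a result on matrix polynomials, which also applies to polynomial approximations of functions such as $e^{\mathrm itT}$.

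**Theorem 2 (Polynomials of Toeplitz Matrices).** *Let $T$ be Hermitian and given in one of the models (I)–(III). Let $q$ be a polynomial of degree at most $d$ with $|q|\le1$ on $[-1,1]$, and let $e$ be a standard basis vector. There is an algorithm with runtime $\mathrm{poly}(1/\epsilon)\cdot(dp\log(n/\epsilon))^{O(\log d)}$ that outputs $\tilde v$ with $O(1/\epsilon^2)$ nonzero blocks. With probability at least $0.9$, $\|\tilde v-q(T)e\|_\infty\le\epsilon$.*

The $\log\kappa$ in the exponent of Theorem 1 cannot be removed.

**Theorem 3 (Matching Lower Bound).** *There are constants $c,\kappa_0>0$ such that the following holds. Let $\kappa\ge\kappa_0$, and let $n$ be a power of two with $\log n\ge\kappa^3$. Consider matrices in model (I) with $N=2n$, $p\le\kappa$ and $\|T^{-1}\|\le\kappa$. Any randomized algorithm that estimates a specified entry of $T^{-1}$ to additive error $1$, with probability $2/3$, needs $(\log n)^{c\log\kappa}$ queries.*

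In this range the classical query complexity is therefore $(\log n)^{\Theta(\log\kappa)}$. A quantum algorithm needs only $\mathrm{poly}(\kappa)$ queries, since the symbol and the quantum Fourier transform give a block-encoding of $T$ [GSLW19]. At $\kappa=(\log n)^{1/3}$, the two complexities are $\exp(\Theta((\log\log n)^2))$ and $\mathrm{polylog}(n)$.

Our algorithms do not cover arbitrary dense right-hand sides, nor sampling an index from the solution state. The lower bound uses blocks, so a $\mathrm{poly}(\kappa,\log n)$ time algorithm remains possible when $p=1$.

## 2 Technical overview

We outline the proofs of Theorems 2 and 3. Theorem 1 is a short consequence of Theorem 2.

### 2.1 From Toeplitz Matrices to Products of Gates.

In the Fourier basis, $T_n(W)$ becomes $\Pi W\Pi$. Here $W$ is block diagonal and $\Pi$ is convolution with a Dirichlet kernel. By qubitization [LC19], a degree $d$ Chebyshev polynomial of $T$ is a corner of a product of $O(d)$ contractions of these two kinds, which we call gates.

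The Dirichlet kernel has $\ell_1$ norm $O(\log N)$, so one gate is easy to simulate by sampling. Applying $m$ gates one after another in this way costs $(\log N)^{O(m)}$. Our goal is to pay such an overhead only $\log m$ times.

### 2.2 Simulating a Product by Halving.

**Small commutators.** The off-diagonal blocks of $\Pi$ have rapidly convergent low-rank expansions, a fact that underlies the solvers of [MRT05, XXG12]. Let $1_I$ be the projection onto an arc $I\subset\mathbb Z_N$. Then $[1_I,\Pi]$ is a combination of explicit rank-one matrices of total weight $O(\log^2N)$. By the Leibniz rule, these weights *add* along a product of contractions. So every off-diagonal dyadic block of a product $U$ of $m$ gates is a combination of matrices $ab^*$ of total weight $\mathrm{poly}(m,p,\log N)$. Moreover, $a$ and $b$ are obtained by applying fewer than $m$ gates to explicit vectors.

**The recursion.** Suppose we have access to all vectors produced by $m$ gates. A vector produced by $2m$ gates has the form $Uv$, and we have access both to $v$ and to all the vectors $a,b$ describing $U$. This lets us estimate entries of $Uv$. Since these vectors may be concentrated on tiny sets, access must include importance sampling.

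**Resetting the variance.** The difficulty is that we cannot compute $|(Uv)_i|^2$, or the masses of small intervals, accurately enough to sample from them. We instead sample a coordinate *together with a noisy estimate of its value*, in proportion to the square of that estimate. We show that this kind of access passes from $v$ to $Uv$. The variance grows polynomially, but averaging and a Bernoulli factory restore it to a constant. Every step is exactly unbiased, so no error accumulates.

### 2.3 The Lower Bound.

The operator $2\Pi-I$ is a Hilbert transform, and it collects correlation from all length scales at once. We construct pairs of strings with correlation about $1/D$ at each of $D$ scales. A constant number of gates recovers the sign of this correlation, while a classical algorithm needs $\Omega(\sqrt D)$ queries. We compose this problem with itself $k$ times, using disjoint ranges of scales. The result needs $2^{O(k)}$ gates but $D^{\Omega(k)}$ classical queries.

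### 2.4 Other related work.

Sublinear time solvers are known for sparse diagonally dominant matrices [AKP19], for nearly low-rank matrices [CGL+20], and for banded circulants [HLKR23]. The simulation of polynomials of sparse matrices in [GL22] is exponential in the degree.

Our inner product estimator is a randomized version of those of Van den Nest [VdN11] and Tang [Tan19]. Keeping one tilted draw and refreshing the others is a device from particle Monte Carlo methods [ADH10]. Halving a circuit recursively is used in a different way in [AC17].

The lower bound borrows rounded Gaussians from Forrelation [AA15], and recursive composition from [BV97, ZKH12]. It also uses a substitution of Bourgain [Bou83] to transfer Hilbert transforms from a torus to one variable, and a clock construction as in [HHL09].

## 3 Notation and preliminaries

### 3.1 General notation.

Let $[n]=\{0,\dots,n-1\}$, let $\|\cdot\|$ be the Euclidean or spectral norm, and let $[A,B]=AB-BA$. Logarithms written $\log$ are binary. We count time in the usual arithmetic model. Arithmetic, elementary functions, uniform random draws and oracle calls have unit cost.

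Subroutines always use fresh randomness. Thus, if each call has expected cost at most $\tau$ whatever its arguments, the expected total cost is at most $\tau$ times the expected number of calls. We bound expected time. Worst case bounds follow by Markov's inequality.

### 3.2 Gates and atoms.

Let $N=2^L\ge2$, $\omega=e^{2\pi\mathrm i/N}$ and $F_{x,t}=\omega^{xt}/\sqrt N$. We work in $\mathbb C^{\mathbb Z_N\times[p]}$. For $I\subseteq\mathbb Z_N$, a coordinate $(x,c)$ *lies in* $I$ if $x\in I$, and $1_I$ is the projection onto these coordinates. An arc is a set of cyclically consecutive points. For an interval $S\subseteq[N]$, let $\Pi_S=F\,\mathrm{diag}(\mathbf 1_S)F^*$.

**Definition 3.1 (Gates).** A *gate* is an operator of one of two types.

* A *multiplier* maps $v(x)$ to $W(x)v(x)$, where $W(x)$ can be queried and $\|W(x)\|\le1$.
* A *window* is $\Pi_S\otimes B+(I-\Pi_S)\otimes B'$, where $S,B,B'$ are known and $\|B\|,\|B'\|\le1$.

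Gates are contractions, and the adjoint of a gate is a gate. Conjugating a multiplier by $F$ gives a block circulant whose leading $n\times n$ blocks form $T_n(W)$. In particular, $\|T_n(W)\|\le\max_x\|W(x)\|$.

**Definition 3.2 (Atoms).** An *atom* is a vector $\psi$ supported on a known arc $J$, with $\|\psi(x)\|^2\le1/|J|$ for all $x$, whose entries are computable in constant time.

The zero vector, the standard basis vectors and their Fourier transforms are atoms.

### 3.3 Tools from prior work.

**Lemma 3.3 (Linear Bernoulli factory [Hub16]).** *Let $C>1$ and $\eta>0$ be known. Suppose we can flip a coin of unknown bias $\rho$, with $C\rho\le1-\eta$. Then we can flip a coin of bias exactly $C\rho$, using $O(C/\eta)$ flips and operations in expectation.*

Let $\mathsf R$ denote randomized query complexity with error $1/3$. The next lemma is the main theorem of [GLSS19], combined with error reduction for the outer function.

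**Lemma 3.4 (Composition [GLSS19]).** *For partial Boolean functions $f$ and $g$, $\mathsf R(f\circ g)=\Omega(\mathsf R(f)\sqrt{\mathsf R(g)})$.*

## 4 Sublinear Time Simulation of Gate Products

This section proves our main primitive.

**Lemma 4.1 (Simulation).** *Let $U$ be a product of $m\ge2$ gates, and let $\psi,\phi$ be atoms. In expected time $(mpL)^{O(\log m)}$, one can generate a random variable with mean $\phi^*U\psi$ and second absolute moment at most $4$.*

Section 4.1 defines the access to vectors that we maintain and proves its closure properties. Section 4.2 expands the commutator of a gate. Section 4.3 combines the two.

### 4.1 Estimators.

**Definition 4.2 (Estimator).** An *$M$-estimator* for a vector $v$ consists of probability distributions $\mu_i$ on $\mathbb C$, where $\mu_i$ has mean $v_i$, and two procedures.

* $\mathrm{Query}(i)$ returns a draw from $\mu_i$.
* $\mathrm{Sample}()$ returns a pair $(i,\alpha)$ according to the sub-probability measure $|\alpha|^2\mu_i(d\alpha)/M$. With the remaining probability it fails.

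Its *cost* is the largest expected runtime of a call.

The definition implies $\sum_i\int|\alpha|^2d\mu_i\le M$. An atom has a $2$-estimator of cost $O(p)$. Query is exact, and Sample draws $x\in J$ uniformly and then chooses $c$ with probability $|J||\psi(x,c)|^2/2$.

Our first claim reduces $M$ to $2$.

**Claim 4.3 (Normalization).** *If $\|v\|\le1$ and $v$ has an $M$-estimator of cost $\tau\ge1$, with $M\ge4$, then $v$ has a $2$-estimator of cost $O(M^2\tau)$.*

*Proof.* Let $s=\lceil2M\rceil$. The new Query averages $s$ independent draws from $\mu_i$. Call its law $\nu_i$. Then
$$Z:=\sum_i\int|\alpha|^2d\nu_i\le\|v\|^2+M/s\le3/2.$$

Define a *trial* as follows. Call the old Sample, and fail if it fails. Given its output $(i,\alpha_1)$, draw $\alpha_2,\dots,\alpha_s$ from $\mu_i$, and let $\hat\alpha$ be the average of all $s$ values. Return $(i,\hat\alpha)$ with probability $|\hat\alpha|^2/(\frac1s\sum_r|\alpha_r|^2)$, and fail otherwise. This ratio is at most $1$ by Cauchy–Schwarz.

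The successful outcomes have measure
$$\frac{|\alpha_1|^2}{M}\cdot\frac{|\hat\alpha|^2}{\frac1s\sum_r|\alpha_r|^2}\prod_{r=1}^s\mu_i(d\alpha_r),$$
read as zero when all $\alpha_r$ vanish. The output is symmetric in the $\alpha_r$. So its law is unchanged if we replace $|\alpha_1|^2$ by $\frac1s\sum_r|\alpha_r|^2$. Hence a trial returns $(i,\alpha)$ with measure $|\alpha|^2\nu_i(d\alpha)/M$, and succeeds with probability $Z/M$.

The new Sample first applies Lemma 3.3 to this success event, with $C=M/2$ and $\eta=1/4$. This flips a coin of bias $Z/2$ using $O(M)$ expected trials. On tails, Sample fails. On heads, it runs fresh trials until one succeeds, and returns that output.

The resulting measure is $|\alpha|^2\nu_i(d\alpha)/2$, as required. The last stage is never reached if $Z=0$. Otherwise it uses $(Z/2)(M/Z)=M/2$ expected trials. Each trial costs $O(M\tau)$. ∎

We next show how to apply a matrix to an estimator. A *tile* of level $0$ is a pair $(\{x\},\{x\})$. For $1\le\ell\le L$, a tile of level $\ell$ is a pair $(I,I')$ consisting of the two halves, in either order, of a dyadic interval of length $2^\ell$. The sets $I\times I'$ partition $\mathbb Z_N\times\mathbb Z_N$. At each level, every point lies in the first set of exactly one tile and in the second set of exactly one tile.

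**Definition 4.4 (Expansion).** An *expansion* of $U$ with weight $\Lambda$ and cost $\tau$ assigns to each tile a distribution over pairs of vectors $(a,b)$ with
$$1_IU1_{I'}=\Lambda\cdot\mathbb E\,[1_Iab^*1_{I'}].$$
We require that descriptions of $a$ and $b$ can be drawn in time $\tau$, and that each comes with a $2$-estimator of cost $\tau$.

The weight can always be increased by mixing in the pair $(0,0)$.

**Claim 4.5 (Multiplication).** *Suppose $U$ has an expansion of weight $\Lambda$ and cost $\tau$, and $v$ has a $2$-estimator of cost $\tau$. Let $K=(L+1)\Lambda$. Then $Uv$ has an $8K^2$-estimator of cost $O(\tau)$.*

*Proof.* We use the following procedures.

> **Query$(i)$.**
> 1. Choose a uniform level, and take its tile $(I,I')$ with $i$ in $I$. Draw $(a,b)$ for this tile.
> 2. Let $(j,\beta)\leftarrow\mathrm{Sample}_b()$. If this fails or $j$ is not in $I'$, return $0$.
> 3. Let $\alpha\leftarrow\mathrm{Query}_a(i)$ and $\gamma\leftarrow\mathrm{Query}_v(j)$. Return $2K\alpha\gamma/\beta$.

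> **Sample$()$.** Fail if any call below fails.
> 1. Let $(j,\gamma)\leftarrow\mathrm{Sample}_v()$.
> 2. Choose a uniform level, and take its tile $(I,I')$ with $j$ in $I'$. Draw $(a,b)$ for this tile.
> 3. Let $\beta\leftarrow\mathrm{Query}_b(j)$ and $(i,\alpha)\leftarrow\mathrm{Sample}_a()$.
> 4. If $\beta=0$ or $i$ is not in $I$, fail. Otherwise return $(i,2K\alpha\gamma/\beta)$.

Consider the tuples $(I,I',a,b,i,j,\alpha,\beta,\gamma)$ with $i$ in $I$, $j$ in $I'$ and $\beta\ne0$. Give them the reference measure
$$\frac1{L+1}\,\mathbb P_{I,I'}(da,db)\,\mu^a_i(d\alpha)\,\mu^b_j(d\beta)\,\mu^v_j(d\gamma).$$
Query$(i)$ generates a tuple with density $|\beta|^2/2$. Multiplying by the squared modulus of its output gives $2K^2|\alpha|^2|\gamma|^2$. Sample generates the same tuple, with the same output value, with density $|\alpha|^2|\gamma|^2/4$. The ratio of these quantities is $8K^2$, as Definition 4.2 requires.

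In particular, the output of Query is integrable. Since $|\beta|^2/\beta=\bar\beta$, its mean is
$$\sum_{(I,I'):\,i\text{ in }I}\Lambda\,\mathbb E\Big[a_i\sum_{j\text{ in }I'}\bar b_jv_j\Big]=(Uv)_i.\qquad∎$$

### 4.2 The commutator of a gate.

**Claim 4.6 (Commutators).** *Let $\Lambda_0=40pL^2$. For any gate $A$ and any proper nonempty arc $I$, one can draw in time $\mathrm{poly}(p,L)$ a pair of atoms $(\psi,\phi)$ with $[1_I,A]=\Lambda_0\,\mathbb E[\psi\phi^*]$.*

*Proof.* Multipliers commute with $1_I$. For a window with $\Pi=\Pi_S$,
$$[1_I,A]=(1_I\Pi1_{I^c}-1_{I^c}\Pi1_I)\otimes(B-B').$$

Assign each point of $I$ to the nearer end of $I$. On each side, group the points whose cyclic distance to $I^c$ lies in $[2^k,2^{k+1})$. This partitions $I$ into at most $2L$ arcs, each no longer than its distance to $I^c$. Partition $I^c$ in the same way. The first tensor factor now splits into at most $8L^2$ blocks $\pm1_J\Pi1_{J'}$, where the distance $g$ between $J$ and $J'$ is at least $\max(|J|,|J'|)$.

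Fix one block. Write $z_x=\omega^x$ and $S=\{s_0,\dots,s_1-1\}$. For $x\ne y$,
$$\Pi(x,y)=\frac{z_x^{s_0}z_y^{1-s_0}-z_x^{s_1}z_y^{1-s_1}}{N(z_y-z_x)}.\tag{1}$$
Let $\zeta$ be the midpoint of $J$ on the unit circle. For $x\in J$ and $y\in J'$, we have $|z_x-\zeta|\le\pi g/N$ and $|z_y-\zeta|\ge4g/N$. A geometric series gives
$$\frac1{N(z_y-z_x)}=\sum_{r\ge0}\frac{(\pi/4)^r}{4}\cdot\frac1{\sqrt g}\left(\frac{N(z_x-\zeta)}{\pi g}\right)^r\cdot\frac1{\sqrt g}\left(\frac{4g}{N(z_y-\zeta)}\right)^{r+1}.$$
Both expressions in large parentheses have modulus at most $1$. So each term is a weight times an atom on $J$ times the conjugate of an atom on $J'$. The weights sum to $1/(4-\pi)$. The numerator of (1) doubles the total weight and changes the atoms only by unimodular factors.

Finally, $B-B'=2\sum_{c}\big(\tfrac12(B-B')e_c\big)e_c^*$ contributes a factor of $2p$. The total weight is at most $32pL^2/(4-\pi)\le\Lambda_0$. We draw a term with probability equal to its weight divided by $\Lambda_0$, and return $(0,0)$ otherwise. This requires only uniform choices and a geometric choice of $r$. ∎

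### 4.3 The recursion.

*Proof of Lemma 4.1.* We show by induction on $h$ that $U\psi$ has a $2$-estimator of cost $\tau_h$, for every atom $\psi$ and every product $U$ of at most $2^h$ gates. Note that $\|U\psi\|\le1$, and that products can be padded with identity gates.

Let $h=0$. For disjoint $I,I'$,
$$1_IU1_{I'}=1_I[1_I,U]1_{I'}.\tag{2}$$
So Claim 4.6 handles the tiles of positive level. A diagonal block of a gate is an explicit $p\times p$ contraction, and hence a sum of $p$ outer products of atoms. Thus $U$ has an expansion of weight $\Lambda_0$ consisting of atoms. Claims 4.5 and 4.3 give $\tau_0=\mathrm{poly}(p,L)$.

Assume the statement for $h$, and let $k=2^h$. A vector obtained from an atom by $2k$ gates is $Uv$, where $U=A_k\cdots A_1$ and $v$ has a $2$-estimator of cost $\tau_h$. We construct an expansion of $U$. The Leibniz rule gives
$$[1_I,U]=\sum_{r=1}^kA_k\cdots A_{r+1}\,[1_I,A_r]\,A_{r-1}\cdots A_1.$$
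For a tile of positive level, draw $r$ uniformly, draw atoms $(\psi',\phi')$ from Claim 4.6 for $A_r$, and set
$$a=A_k\cdots A_{r+1}\psi',\qquad b=A_1^*\cdots A_{r-1}^*\phi'.$$
By (2), this has weight $k\Lambda_0$. For the tile $(\{x\},\{x\})$, draw $c\in[p]$ uniformly, and set $a=e_{x,c}$ and $b=U^*e_{x,c}$. This has weight $p\le k\Lambda_0$.

All these vectors are obtained from atoms by at most $k$ gates, so they have $2$-estimators of cost $\tau_h$. Claims 4.5 and 4.3 now give
$$\tau_{h+1}=O\big((Lk\Lambda_0)^4\tau_h\big).$$
At $h=\lceil\log m\rceil$ the cost is $(mpL)^{O(\log m)}$.

To finish, let $(j,\beta)\leftarrow\mathrm{Sample}_\phi()$ and $\gamma\leftarrow\mathrm{Query}_{U\psi}(j)$. Return $2\gamma/\beta$, or $0$ on failure. The mean is $\phi^*U\psi$. The second moment is at most $2\sum_j\int|\gamma|^2d\mu_j^{U\psi}\le4$. ∎

By taking a median of means, we can estimate $\phi^*U\psi$ to error $\epsilon$, with failure probability $\delta$, from $O(\epsilon^{-2}\log(1/\delta))$ such variables.

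## 5 Solving Toeplitz Systems

We first reduce models (II) and (III) to symbol access. We then deduce Theorems 2 and 1 from Lemma 4.1.

### 5.1 Reduction to symbol access.

**Lemma 5.1.** *Let $T$ be given in model (II) or (III), and let $0<\delta<1$. One can construct a symbol $\widetilde W$ bounded by $1$, with $L=O(\log(n/\delta))$, such that $\|T_n(\widetilde W)-T\|\le\delta$ with probability $0.99$. The construction and each query take time $\mathrm{poly}(p,\log n,1/\delta)$.*

*Proof.* In each model we find a random symbol $Y$, bounded by $1$, with $\|T_n(\mathbb EY)-T\|\le\delta/2$.

In model (III), take $N\ge2n$, draw $(j,B)$ from the oracle, and let $Y(x)=B\omega^{jx}$. Then $T_n(\mathbb EY)=T$.

In model (II), let $k=\lceil2n^2/\delta\rceil$ and take $N\ge2k$. Draw $\eta$ from the Fejér kernel with Fourier coefficients $(1-|j|/k)_+$. This takes constant expected time, by rejection from the envelope $\min(k,1/(4k\eta^2))$. Let $Y(x)=f(x/N-\eta)$. The blocks of $T_n(\mathbb EY)$ are $(1-|j|/k)t_j$. So the error is at most $\sum_{|j|<n}|j|/k\le\delta/2$.

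Let $\widetilde W$ be the average of $O(p^2\delta^{-2}\log(pN))$ independent copies of $Y$. Apply Hoeffding's inequality and a union bound over the $Np^2$ entries. With probability $0.99$, $\|\widetilde W(x)-\mathbb EY(x)\|\le\delta/2$ for every $x$. ∎

### 5.2 Matrix polynomials.

Let $C_j$ denote the Chebyshev polynomial of degree $j$.

*Proof of Theorem 2.* Write $q=\sum_{j\le d}c_jC_j$, where $|c_j|\le2$. We first treat $T=T_n(W)$, for any power of two $N\ge n$. Since $T$ is Hermitian, we may replace $W$ by $(W+W^*)/2$.

**Qubitization.** At each $x$, use Cholesky factorizations to find $E_1,E_2$ with $E_1E_1^*=(I+W(x))/2$ and $E_2^*E_2=I-E_1^*E_1$. Stack them into a $2p\times p$ isometry $E$. Then $V(x)=2EE^*-I$ is a Hermitian unitary whose top left block is $W(x)$.

We now use block size $2p$. Let $V$ be the corresponding multiplier, and set
$$P_S=\Pi_S\otimes(I_p\oplus0),\qquad P=P_{[n]},\qquad G=V(2P-I).$$
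Then $P_S$ is a gate, and $G$ is a product of two gates. On the range of $P$, the operator $H=PVP$ is $T$ written in the Fourier basis.

We have $G^{-1}=(2P-I)V$, so $(G+G^{-1})P=2H$. Hence $X_j=PG^jP$ satisfies $X_{j+1}+X_{j-1}=2X_jH$, with $X_0=P$ and $X_1=H$. It follows that $X_j=C_j(H)P$.

**Entries and masses.** Let $v=q(T)e$, and let $\psi$ be the atom corresponding to $e$. If $\phi$ corresponds to another basis vector, then that entry of $v$ equals $\sum_jc_j\phi^*G^j\psi$. For an interval $S\subseteq[n]$ of block indices, the mass of $v$ on $S$ is
$$\|v_S\|^2=\sum_{j,l}\bar c_jc_l\;\psi^*(G^*)^jP_SG^l\psi.$$
By Lemma 4.1, both quantities can be estimated to error $\epsilon'$, with failure probability $\delta'$, in time $\epsilon'^{-2}\log(1/\delta')(dpL)^{O(\log d)}$.

**Finding the large entries.** We search as in [KM93]. Starting from $[n]$, split each surviving interval into two nearly equal parts, and estimate their masses to error $\epsilon^2/4$. Keep the parts whose estimate is at least $\epsilon^2/2$. Suppose all estimates are accurate. Since $\|v\|\le1$, at most $4/\epsilon^2$ intervals survive each round. Every entry of a discarded interval has modulus less than $\epsilon$.

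When only single blocks remain, estimate their entries to error $\epsilon$, and set all other entries to zero. There are $O((p+\log n)/\epsilon^2)$ estimates, so we can make them all accurate with probability $0.99$. The runtime is
$$\mathrm{poly}(1/\epsilon)\cdot(dpL)^{O(\log d)}.\tag{3}$$

**The other models.** For Hermitian contractions $A,B$, the differences $\Delta_j=C_j(A)-C_j(B)$ satisfy
$$\Delta_{j+1}=2A\Delta_j-\Delta_{j-1}+2(A-B)C_j(B).$$
This recurrence is solved by Chebyshev polynomials of the second kind, and the one of degree $r$ is bounded by $r+1$. Hence $\|\Delta_j\|\le j^2\|A-B\|$, and $\|q(A)-q(B)\|\le2d^3\|A-B\|$. Apply Lemma 5.1 with $\delta=\epsilon/(4d^3)$, take the Hermitian part of the symbol, and run the algorithm above with error $\epsilon/2$. ∎

### 5.3 Inversion.

*Proof of Theorem 1.* In models (II) and (III), first apply Lemma 5.1 with $\delta=\epsilon/(4\kappa^2)$. This changes the inverse by at most $\epsilon/2$ and at most doubles its norm. After adjusting constants, we may assume that $T=T_n(W)$ with $L=O(\log(n\kappa/\epsilon))$.

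Up to a permutation of coordinates, $H=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ is block Toeplitz with symbol $\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$. Its eigenvalues have modulus in $[1/\kappa,1]$, and $H^{-1}(e,0)=(0,T^{-1}e)$. As in [CKS17], let
$$q(\lambda)=\frac{1-(1-\lambda^2)^b}{\lambda},\qquad b=\lceil\kappa^2\ln(2\kappa/\epsilon)\rceil.$$
On the spectrum of $H$, $|q(\lambda)-1/\lambda|\le\epsilon/2$. On $[-1,1]$, $|q(\lambda)|\le\min(b|\lambda|,1/|\lambda|)\le\sqrt b$. Apply the algorithm of Theorem 2 to $q/\sqrt b$ with error $\epsilon/(2\sqrt b)$, and rescale. The runtime follows from (3) with $d=2b$. ∎

## 6 A Matching Lower Bound

We prove Theorem 3 in four steps. We construct a hard partial function, compute its iterates with operators on a torus, transfer these operators to $\mathbb Z_N$, and encode their product in a linear system. Notation is local to this section. Throughout, $D$ is a sufficiently large integer, $M=2^D$ and $\mathbb T=\mathbb R/\mathbb Z$.

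### 6.1 The base problem.

View $u,v\in\{\pm1\}^{\mathbb Z_M\times\mathbb Z_M}$ as step functions on $\mathbb T^2$, constant on half-open squares of side $1/M$. Let $S$ be the unitary that multiplies frequency $t$ in the second variable by $-\mathrm i$ if $t>0$, and by $\mathrm i$ if $t\le0$. Define
$$\Phi(u,v)=\int_{\mathbb T^2}u\cdot Sv,\qquad\Phi_0=\sin(\pi/82).$$
For $\sigma\in\{\pm1\}$, let $g(u,v)=\sigma$ if $|\Phi(u,v)-\sigma\Phi_0|\le M^{-1/3}$. Otherwise $g$ is undefined.

**Lemma 6.1.** $\mathsf R(g)=\Omega(\sqrt D)$.

*Proof.* In the second variable, $S$ is the Hilbert transform plus $\mathrm i$ times the mean. So $\Phi$ is the average over rows $r\in\mathbb Z_M$ of
$$\Phi_r=\frac1M\sum_{y,y'}\Big(w(y-y')+\frac{\mathrm i}M\Big)u_{r,y}v_{r,y'},$$
where $w(0)=0$ and otherwise
$$w(h)=M\int_0^{1/M}\!\!\int_0^{1/M}\cot\big(\pi(h/M+a-b)\big)\,da\,db.$$
We have $|\Phi_r|\le1$. The function $w$ is odd, and is nonnegative for $0<h<M/2$. For $1\le h<M/4$, we have $w(h)\ge\cot(\pi(h+1)/M)/M\ge1/(4(h+1))$. Hence $\sum_h|w(h)|\ge D/4$.

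**The distributions.** Let $s(h)$ be $1$ for $0<h<M/2$, $-1$ for $M/2<h<M$, and $0$ otherwise. Let $A$ be the circulant with entries $s(y-y')$. Its eigenvalue at frequency $0$ vanishes. By summation by parts, its eigenvalue at frequency $0<|t|\le M/2$ has modulus at most $M/|t|$. So the constant diagonal of $|A|=(A^TA)^{1/2}$ is at most $2D$.

For $0\le\rho\le1/(4D)$, define
$$\Gamma_\sigma=\tau I+\rho\begin{pmatrix}|A|&\sigma A\\\sigma A^T&|A|\end{pmatrix},$$
where $\tau\ge1/2$ is chosen to make the diagonal equal to $1$. The second summand is positive semidefinite, as can be checked one frequency at a time. Hence $\Gamma_\sigma\succeq I/2$.

Independently for each row $r$, let $(u_r,v_r)$ be the signs of a draw from $\mathcal N(0,\Gamma_\sigma)$. The arcsine formula gives $\mathbb E[u_{r,y}v_{r,y'}]=\sigma s(y-y')\frac2\pi\arcsin\rho$. Since $s$ sums to zero,
$$\mathbb E\Phi=\sigma\cdot\frac2\pi\arcsin(\rho)\sum_h|w(h)|.$$
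At $\rho=1/(4D)$ the modulus is at least $1/(8\pi)>\Phi_0$. We can therefore choose $\rho$ so that $\mathbb E\Phi=\sigma\Phi_0$. The variance of $\Phi$ is at most $1/M$. So $g(u,v)=\sigma$ with probability at least $1-M^{-1/3}$.

**Indistinguishability.** Consider a deterministic adaptive algorithm making $q$ distinct queries, and reveal to it the underlying Gaussian values. A transcript $\xi\in\mathbb R^q$ determines the queried positions. Let $G_\sigma=G_\sigma(\xi)$ be the covariance matrix of those positions. By the chain rule, the density $p_\sigma(\xi)$ of the transcript is the $\mathcal N(0,G_\sigma)$ density at $\xi$.

The entries of $G_+$ and $G_-$ differ by at most $1/(2D)$, and both matrices are at least $I/2$. Thus $G_\pm\preceq(1+q/D)G_\mp$, which gives
$$\ln\frac{p_+(\xi)}{p_-(\xi)}\le\frac{q^2}{2D}+\frac q{2D}\,\xi^TG_+^{-1}\xi.$$
Under $p_+$, the quadratic form is the sum of squares of the $q$ answers, each standardized by its conditional mean and variance. Its expectation is $q$. The Kullback–Leibler divergence is therefore at most $q^2/D$. Pinsker's inequality and Yao's principle finish the proof. ∎

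Let $g_k$ be the $k$-fold composition of $g$, defined when all intermediate evaluations are defined. By Lemma 3.4, for an absolute constant $c_1>0$,
$$\mathsf R(g_k)\ge(c_1D^{1/4})^k.\tag{4}$$

### 6.2 Computing the composition on a torus.

Fix an input $z$ in the domain of $g_k$. Its bits are indexed by triples $(c_j,r_j,y_j)$ for $1\le j\le k$, with $j=1$ outermost. Here $c_j=0$ selects $u$, and $c_j=1$ selects $v$. For $c\in\{0,1\}^k$, let $z_c$ be the step function on $\mathbb T^{2k}$ in which $\theta_{2j-1}$ encodes $r_j$ and $\theta_{2j}$ encodes $y_j$.

For $0\le i<2k$, define Fourier multipliers $\Sigma_i^\pm$ on $L^2(\mathbb T^{2k})$ as follows. At frequency $(t_1,\dots,t_{2k})$, their value is the sign of the last nonzero entry among $t_{i+1},\dots,t_{2k}$. If there is no such entry, the value is $\pm1$, according to the superscript.

**Lemma 6.2.** *There is a product $\mathcal O$ of $O(82^k)$ factors with $\|\mathcal O\mathbf1-g_k(z)\mathbf1\|_2=O(82^kM^{-1/3})$. Each factor is a unimodular scalar, an operator $\Sigma_i^\pm$, or multiplication by some $z_c$. The pattern of factors does not depend on $z$.*

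*Proof.* Let $\mathcal F_j$ be the space of functions of $\theta_1,\dots,\theta_{2j}$. For $c\in\{0,1\}^{j-1}$, recursively define $z_c\in\mathcal F_{j-1}$ by applying $g$ to $(z_{c0},z_{c1})$ in the variables $\theta_{2j-1},\theta_{2j}$. For the empty word, this gives the constant $g_k(z)$.

Let $S_j=-\mathrm i\Sigma^-_{2j-1}$ and $R_j=-\Sigma^+_{2j-2}\Sigma^-_{2j-2}$. Both preserve $\mathcal F_j$, and on that space they act only in its last two variables. There $S_j$ acts as $S$, and $R_j$ is the reflection about the constant functions.

For $|c|=k$, let $\mathcal O_c$ be multiplication by $z_c$. For $|c|=j-1$, set
$$U=\mathcal O_{c0}S_j\mathcal O_{c1},\qquad\mathcal O_c=(-UR_jU^*R_j)^{20}U.$$
Let $e_j$ be the largest norm of $\mathcal O_c-z_c$ restricted to $\mathcal F_j$, over $|c|=j$. The same bound holds for $\mathcal O_c^*$, because $\mathcal O_c$ is unitary and multiplication by $z_c$ is an involution of $\mathcal F_j$.

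In the formula for $\mathcal O_c$, replace the $82$ occurrences of $\mathcal O_{c0}$, $\mathcal O_{c1}$ and their adjoints by $z_{c0}$ and $z_{c1}$. On $\mathcal F_j$ this changes the operator by at most $82e_j$. Now fix $\theta_1,\dots,\theta_{2j-2}$. After the replacement,
$$U\mathbf1=e^{\mathrm i\chi}\sin\alpha\cdot\mathbf1+\cos\alpha\cdot h,$$
where $h$ is a unit vector orthogonal to $\mathbf1$ and $e^{\mathrm i\chi}\sin\alpha=\Phi(z_{c0},z_{c1})$.

As in amplitude amplification [BHMT02], each factor $-UR_jU^*R_j$ increases the angle by $2\alpha$. The promise gives $\alpha=\pi/82+O(M^{-1/3})$ and $e^{\mathrm i\chi}=z_c+O(M^{-1/3})$. The final angle is $41\alpha$, so the result is within $O(M^{-1/3})$ of $z_c\mathbf1$.

Thus $e_{j-1}\le82e_j+O(M^{-1/3})$ and $e_k=0$. Take $\mathcal O$ to be the operator for the empty word. ∎

### 6.3 Transfer to one variable.

Let $N=2n$. Call a matrix *elementary* if it is an $N\times N$ unitary circulant or is $J=\mathrm{diag}(I_n,-I_n)$.

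**Lemma 6.3.** *There is an integer $m=\Theta(82^k)$, depending only on $k$, with the following property. Suppose $D\ge m^2$ and $n\ge2M^{8k}$ is a power of two. Then there are elementary matrices $A_1,\dots,A_m$ with*
$$|(A_m\cdots A_1)_{0,0}-g_k(z)|\le1/6.$$
*For each $x\in\mathbb Z_N$, the eigenvalues at frequency $x$ of all the circulants are determined by $2^k$ bits of $z$, at known positions. The positions of the factors $J$ do not depend on $z$.*

*Proof.* Let $Q=M^4$ and $\theta(x)=(x/N,Qx/N,\dots,Q^{2k-1}x/N)$. In the product of Lemma 6.2, replace $z_c$ by multiplication by $z_c(\theta(x))$ on $\mathbb Z_N$. Replace $\Sigma_i^\pm$ by the operator that fixes the frequencies $a,\dots,a+n-1$ modulo $N$ and negates the rest, where $a=\lceil\mp Q^i/2\rceil$.

On Fourier coefficients, the first kind of operator is a unitary circulant. The second is $J$ conjugated by a cyclic shift. This defines the $A_r$, padded with identities if needed, and their dependence on $z$ is as claimed. It remains to compare the constant coefficients that the two products produce from $\mathbf1$.

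**Low degree functions.** Consider trigonometric polynomials of degree at most $Q/4$ in each variable. Restriction along $\theta(x)$ sends frequency $(t_l)$ to $t=\sum_lt_lQ^{l-1}$. This map is injective, and $|t|<N/8$. The first $i$ terms of the sum have total modulus less than $Q^i/2$. The remaining terms form a multiple of $Q^i$, whose sign is that of the last nonzero $t_l$ with $l>i$. Hence $\Sigma_i^\pm$ and its replacement agree exactly on these polynomials.

**Smoothing.** Let $\tilde z_c$ be the convolution of $z_c$ with the Fejér kernel of degree $\lfloor Q/(4m)\rfloor\ge M^3$ in each variable. Then $|\tilde z_c|\le1$. If we use $\tilde z_c$ in place of $z_c$, all intermediate functions have degree at most $Q/4$. So the two smoothed products give the same constant coefficient.

On such polynomials, $\Sigma_i^\pm$ is a sum of at most $2k+1$ operators. Each consists of averaging over some variables and at most one conjugate Dirichlet convolution. Its $L^\infty$ norm is therefore $O(k\log Q)$. Consequently, all intermediate functions in the smoothed products are bounded by $(CkD)^m$, for an absolute constant $C$.

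Suppose each coordinate of $\theta$ is at distance at least $M^{-2}$ from all multiples of $1/M$. The tail bound for the Fejér kernel gives $|z_c(\theta)-\tilde z_c(\theta)|=O(k/M)$. The remaining $\theta$ have measure $O(k/M)$. This holds both for Haar measure and for $\theta(x)$ with $x$ uniform, since each coordinate of $\theta(x)$ is uniform on a grid of at least $Q$ points. So $\|z_c-\tilde z_c\|_2=O(\sqrt{k/M})$ under both measures.

Undo the smoothing one factor at a time, starting with the factor applied last. At each step the earlier factors are smoothed and the later ones are unitary. The total change in either product is at most
$$m(CkD)^m\cdot O(\sqrt{k/M})=2^{O(\sqrt D\log D)-D/2}.$$
For large $D$, these two errors and the error of Lemma 6.2 sum to at most $1/6$. ∎

### 6.4 The linear system.

*Proof of Theorem 3.* Choose $k=\Theta(\log\kappa)$ so that $3(m+1)\le\kappa$, and let $D=\lfloor(\log n-1)/(8k)\rfloor$. For large $\kappa$, we have $D\ge(\log n)^{2/3}\ge\kappa^2$. So Lemma 6.3 applies.

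Identify $[N]$ with $[n]\times\{0,1\}$ through $t=t_0+nb$. A circulant with eigenvalues $\lambda(x)$ then becomes the block Toeplitz matrix with symbol
$$\lambda(x)\begin{pmatrix}1&(-1)^x\\(-1)^x&1\end{pmatrix}.$$
The matrix $J$ has the constant symbol $\mathrm{diag}(1,-1)$. Each $A_r$ therefore has a symbol of norm at most $2$.

Let $e_0,\dots,e_m$ be the standard basis of $\mathbb C^{m+1}$, and define
$$X=\sum_{r=1}^me_re_{r-1}^*\otimes A_r,\qquad T=\tfrac13(I-X).$$
After a permutation of coordinates, $T$ is block Toeplitz with block size $2(m+1)\le\kappa$ and a symbol of norm at most $1$. Since $\|X\|\le1$ and $X^{m+1}=0$,
$$T^{-1}=3\sum_{l=0}^mX^l,\qquad\|T^{-1}\|\le3(m+1)\le\kappa.$$

The $(m,0)$ block of $T^{-1}$ is $3A_m\cdots A_1$. So one fixed entry of $T^{-1}$ is within $1/2$ of $3g_k(z)$, and an estimate of it to error $1$ determines $g_k(z)$. Each symbol query can be answered with $2^k$ queries to $z$. By (4), the number of symbol queries is at least
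$$(c_1D^{1/4}/2)^k=(\log n)^{\Omega(\log\kappa)}.\qquad∎$$
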